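\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Gt}{\tilde{\mathbf{G}}}
\newcommand{\Tt}{\tilde{\mathbf{T}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Cent}{C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
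\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[The Navarro refinement in defining characteristic]{A short proof of the Navarro refinement of the McKay conjecture in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruhstorfer's theorem that quasi-simple groups of Lie type satisfy Navarro's Galois refinement of the McKay conjecture in their defining characteristic, and of his verification of the inductive Galois--McKay condition. The argument is the same for all types and needs only basic properties of Deligne--Lusztig characters. A single alternating sum of multiplicities detects the characters of $p'$-degree, selects one of them in each orbit of diagonal automorphisms, and normalizes its extension to field and graph automorphisms.
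\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $X$ a finite group and $P$ a Sylow $p$-subgroup of $X$. Write $\Irr_{p'}(X)$ for the set of irreducible characters of $X$ of degree prime to $p$. The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, states that $\Irr_{p'}(X)$ and $\Irr_{p'}(\N_X(P))$ have the same size.

Navarro \cite{Navarro} predicted that these sets also carry the same Galois action. Let $\HH$ be the group of those automorphisms of the maximal cyclotomic field $\Qab$ which, for some integer $e$, raise all roots of unity of order prime to $p$ to the power $p^e$.

\begin{conjecture}\label{conj}
The $\HH$-sets $\Irr_{p'}(\N_X(P))$ and $\Irr_{p'}(X)$ are isomorphic.
\end{conjecture}

For groups of Lie type in characteristic $p$ this was established by Ruhstorfer \cite{Ru}. Our purpose is to give a simpler proof of his result, in the following form.

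\begin{theorem}\label{thmA}
Let $\G$ be a simply connected simple algebraic group over $\overline{\mathbb{F}}_p$ with a Steinberg endomorphism $F$. Assume that $G=\G^F$ is not of type
\begin{equation}\label{list}
B_n(2),\ C_n(2)\ (n\geq 2),\quad F_4(2),\quad G_2(2),\quad G_2(3),\quad {}^2B_2(2),\quad {}^2G_2(3),\quad {}^2F_4(2).
\end{equation}
If $U$ is a Sylow $p$-subgroup of $G$, then there is an $\HH$-equivariant bijection
\[ f:\Irr_{p'}(\N_G(U))\to\Irr_{p'}(G). \]
\end{theorem}

Navarro, Sp\"ath and Vallejo \cite{NSV} reduced Conjecture \ref{conj} to a condition on simple groups, which involves automorphisms and projective representations. Our proof gives this condition with little extra work.

\begin{theorem}\label{thmB}
In the situation of Theorem \ref{thmA}, assume that $S=G/\mathrm{Z}(G)$ is non-abelian simple with universal covering group $G$. Then $S$ satisfies the inductive Galois--McKay condition \cite[Definition 3.1]{NSV} for the prime $p$.
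\end{theorem}

These statements contain \cite[Theorems 1.2 and 1.3]{Ru}. They also cover the groups with exceptional graph automorphisms and the Suzuki and Ree groups outside \eqref{list}. Those were first treated by Johansson \cite{Jo}, who settled the remaining simple groups as well. So only the proof is new.

The proof in \cite{Ru} builds on Maslowski's bijection \cite{Ma} and on Sp\"ath's work \cite{Sp}, which followed that of Brunat \cite{Br} and Brunat--Himstedt \cite{BH}. It then uses Alvis--Curtis duality for disconnected groups, descent of scalars, rationality results for unipotent classes, and separate arguments for the types $A_n$, $D_{2m+1}$ and $D_4$. We need none of these results, nor the Jordan decomposition of characters. They are replaced by three observations.

First, we embed $\G$ in the semidirect product $\G\rtimes\A$, where $\A$ is the adjoint torus. This is a form of the embedding of \cite[1.21]{DL}. The relevant quotient of its finite Borel subgroup is a product of a central subgroup and one-dimensional affine groups, so its characters can be read off. Moreover, the Galois action on the linear characters of $U$ is realized by elements of $\A$ that commute with all field and graph automorphisms. The lack of such elements is the main source of case distinctions in \cite{Ru}.

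Secondly, an alternating sum $\eps(\chi)$ of multiplicities of linear characters of $U$ has the same sum of squares over $\Irr(G)$ as over $\Irr(\N_G(U))$. Together with a congruence modulo $p$, this identity gives all the multiplicity one statements that we need, in good and in bad characteristic.

Thirdly, if $\eps(\chi)=\pm1$, then a quotient of two determinants normalizes all intertwining operators of $\chi$ at once. This produces a canonical, and hence Galois-equivariant, extension of $\chi$.

Several ideas are taken from earlier work, although we prove what we use. Labeling characters through the Steinberg map is due to Maslowski \cite{Ma}. Descending to $G$ by a distinguished constituent, and gluing two extensions to a projective representation, is Sp\"ath's method \cite{Sp}. Correcting a Galois automorphism by a torus element, and the way the Galois action on the glued representation is computed, come from \cite{Ru}. The number $\eps(\chi)$ is the scalar product of $\chi$ with the dual of a Gelfand--Graev character, and its use goes back to Green--Lehrer--Lusztig \cite{GLL} and to \cite[\S10]{DL}. Our determinant condition is modeled on the canonical extension in coprime Clifford theory \cite[Chapter 6]{Is}. For another way of controlling extensions through multiplicities, see \cite[\S7]{RSST}.

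Section \ref{sec:notation} sets up the groups. Section \ref{sec:rep} lists the facts quoted from Deligne--Lusztig theory and introduces $\eps$. In Section \ref{sec:bij} we construct a bijection for the larger group, and in Section \ref{sec:descent} we deduce Theorem \ref{thmA}. Sections \ref{sec:ext} and \ref{sec:ind} contain the proof of Theorem \ref{thmB}.

\section{Notation}\label{sec:notation}

\subsection{Fields and characters}

Let $\kk=\overline{\mathbb{F}}_p$. We fix an isomorphism between $\kk^\times$ and the group of $p'$-roots of unity in $\Qab$, so that linear characters of $p'$-groups can be viewed as $\kk^\times$-valued. For $\sigma\in\HH$ the letter $e$ denotes the integer in the definition of $\HH$.

All representations of finite groups are taken over $\Qab$, which is a splitting field by Brauer's theorem. For a group element $g$, an automorphism $\delta$ and $\sigma\in\HH$ we put
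\[ \chi^g(x)=\chi(gxg^{-1}),\qquad \chi^\delta=\chi\circ\delta,\qquad \chi^\sigma=\sigma\circ\chi. \]
The same notation applies to matrix-valued functions. Restrictions and stabilizers are indicated by subscripts. We use Clifford theory as in \cite[Chapter 6]{Is}.

\subsection{A regular embedding}

Let $(\G,F)$ be as in Theorem \ref{thmA}. Fix a Chevalley presentation of $\G$, with maximal torus $\T$, Borel subgroup $\B=\U\T$, Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_n$. Let $x_{\pm i}:\kk\to\G$ be the root homomorphism of $\pm\alpha_i$. We call a bijective endomorphism $\delta$ of $\G$ \emph{standard} if it stabilizes $\T$ and
\[ \delta(x_{\pm i}(c))=x_{\pm\delta i}(c^{q_i})\qquad(c\in\kk) \]
for a permutation $i\mapsto\delta i$ and powers $q_i=q_i(\delta)$ of $p$. The usual field and graph endomorphisms, including the exceptional ones, are standard. After conjugation we may assume that $F$ is standard \cite[Theorem 2.2.3]{GLS}. A standard $\delta$ acts on the ring $\kk^n$ by the automorphism given by $\delta(r)_{\delta i}=r_i^{q_i}$.

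Let $\A=(\kk^\times)^n$ be the unit group of this ring, identified with the maximal torus of the adjoint group. It acts on $\G$ by $a\,x_{\pm i}(c)\,a^{-1}=x_{\pm i}(a_i^{\pm1}c)$. Put
\[ \Gt=\G\rtimes\A,\qquad \Tt=\T\times\A,\qquad \bZ=\mathrm{Z}(\Gt). \]
Then $\Gt$ is connected reductive, and each standard endomorphism extends to it through its action on $\A$. The simple roots define a retraction $\Tt\to\A$ with kernel $\bZ$. Hence $\Tt=\bZ\times\A$, and $\bZ$ is a torus.

Groups of $F$-fixed points are denoted by ordinary letters. Thus $U$ is a Sylow $p$-subgroup of $G$ and $B=\N_G(U)$, see \cite[Corollary 24.11]{MT}. We have
\[ \tilde G=G\rtimes A,\qquad \tilde B:=B\rtimes A=U\rtimes(Z\times A). \]
Let $D$ be the group of automorphisms of $\tilde G$ induced by the standard endomorphisms that commute with $F$, and put $L=A\rtimes D$.

\subsection{The linear characters of $U$}\label{sub:U}

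Let $\Omega$ be the set of $F$-orbits on $\{1,\dots,n\}$. The ring $K=(\kk^n)^F$ is a product $\prod_{I\in\Omega}K_I$ of finite fields. We have $A=K^\times$, and $D$ acts on $K$ by ring automorphisms.

Taking the coordinates at the simple roots defines a homomorphism $\U\to\kk^n$ with connected kernel. By Lang's theorem it induces a surjection $U\to K$, $u\mapsto(u_I)_{I\in\Omega}$. A lemma of Howlett \cite[Lemma 7]{Ho} states that, for $G$ not in \eqref{list}, the kernel of this surjection is the derived subgroup $U'$. This is our only use of that hypothesis. So $U/U'=K$, with $A$ acting by multiplication.

Fix a primitive $p$-th root of unity $\zeta$. For $J\subseteq\Omega$ define a linear character of $U$ by
\[ \phi_J(u)=\prod_{I\in J}\zeta^{\Tr_{K_I/\mathbb{F}_p}(u_I)}. \]
For $\sigma\in\HH$ let $a_\sigma\in\mathbb{F}_p^\times\subseteq K^\times=A$ be the element with $\sigma(\zeta)=\zeta^{a_\sigma}$. It is fixed by $D$, because it lies in the prime ring of $K$. Therefore
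\[ E=\{(a_\sigma^{-1}d,\sigma)\mid d\in D,\ \sigma\in\HH\} \]
is a subgroup of $L\times\HH$. It contains $D$ as a normal subgroup, and $L\times\HH=A\rtimes E$.

\begin{lemma}\label{lem:U}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The $\phi_J$ represent the $A$-orbits of linear characters of $U$. The orbit of $\phi_J$ has length congruent to $(-1)^{|J|}$ modulo $p$.
\item The group $E$ permutes the $\phi_J$ and preserves $|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_I^\times$ permutes the $|K_I|-1$ non-trivial characters of $K_I$ transitively, which gives (a). The group $D$ permutes the fields $K_I$ and respects their traces. Also $\phi_J^\sigma=\phi_J^{a_\sigma}$, since the trace is $\mathbb{F}_p$-linear. This gives (b).
\end{proof}

\section{Characters of groups of Lie type}\label{sec:rep}

\subsection{Deligne--Lusztig characters}\label{sub:DL}

For a torus $\bS$ with cocharacter group $Y(\bS)$ put $\bS^*=\Hom(Y(\bS),\kk^\times)$. An endomorphism $\delta$ of $\bS$ acts on $\bS^*$ by $s^\delta(y)=s(\delta\circ y)$.

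Fix norm-compatible generators of the groups $\mathbb{F}_{p^m}^\times$. For each $F$-stable torus $\bS$ they give a surjection $Y(\bS)\to\bS^F$ with kernel $(F-1)Y(\bS)$, natural for morphisms commuting with $F$, see \cite[5.2]{DL}. We use it to identify $\Irr(\bS^F)$ with $(\bS^*)^F$. Through the projection $\Gt\to\A$, each $\lambda\in\Irr(A)$ is then both a linear character of $\tilde G$ and a $W$-invariant element of $\Tt^*$.

Let $\bS$ be an $F$-stable maximal torus of $\Gt$ and $\theta\in\Irr(\bS^F)$. Conjugating $\bS$ to $\Tt$ turns $\theta$ into an element $s\in\Tt^*$, unique up to $W$, which we call a \emph{parameter} of $(\bS,\theta)$. Let $\EE(s)$ be the set of irreducible constituents of the Deligne--Lusztig characters $R_\bS(\theta)$ of $\tilde G$ with parameter $s$. We quote three facts; for Suzuki and Ree groups see also \cite[\S11]{DL}.

\begin{enumerate}[label=(DL\arabic*)]
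\item The parameters are the elements of the $F$-stable $W$-orbits on $\Tt^*$. The sets $\EE(s)$, one for each such orbit, partition $\Irr(\tilde G)$. See \cite[5.4--5.7, 6.3, 7.7]{DL}.
\item $R_\bS(\theta)$ takes the value $1$ on every regular unipotent element \cite[Theorem 9.16]{DL}.
\item For $\delta$ standard and commuting with $F$, $\sigma\in\HH$ and $\lambda\in\Irr(A)$ we have
\[ R_\bS(\theta)^\delta=R_{\delta^{-1}(\bS)}(\theta^\delta),\qquad R_\bS(\theta)^\sigma=R_\bS(\theta^\sigma),\qquad \lambda R_\bS(\theta)=R_\bS(\lambda\theta). \]
All constituents of $R_\bS(\theta)$ lie over $\theta_Z$.
\end{enumerate}
The first formula in (DL3) holds because $\delta$ induces a bijective morphism of Deligne--Lusztig varieties. The other assertions follow from the character formula \cite[Theorem 4.2]{DL}.

By (DL3) and naturality, every $\chi\in\EE(s)$ satisfies
\begin{equation}\label{eq:series}
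\chi^\delta\in\EE(s^\delta),\qquad \chi^\sigma\in\EE(s^{p^e}),\qquad \lambda\chi\in\EE(\lambda s),
\end{equation}
and lies over the character of $Z$ given by the restriction $s_\bZ$ of $s$ to $Y(\bZ)$.

\subsection{An alternating sum of multiplicities}

Consider the generalized character
\[ \Xi=\sum_{J\subseteq\Omega}(-1)^{|J|}\phi_J=\prod_{I\in\Omega}(1-\phi_{\{I\}}) \]
of $U$. For a generalized character $\chi$ of a group containing $U$ we define the integer
\[ \eps(\chi)=\langle\chi_U,\Xi\rangle=\sum_{J\subseteq\Omega}(-1)^{|J|}\langle\chi_U,\phi_J\rangle. \]

\begin{lemma}\label{lem:eps}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every character $\chi$ of $\tilde G$ satisfies $\chi(1)\equiv\eps(\chi)\pmod p$.
\item Every Deligne--Lusztig character of $\tilde G$ satisfies $\eps(R_\bS(\theta))=1$.
\item We have $\sum_{\chi\in\Irr(G)}\eps(\chi)^2=\sum_{\psi\in\Irr(B)}\eps(\psi)^2$, and likewise for $\tilde G$ and $\tilde B$.
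\end{enumerate}
\end{lemma}

\begin{proof}
The non-linear irreducible characters of $U$ have degree divisible by $p$. So modulo $p$ the degree $\chi(1)$ is the number of linear constituents of $\chi_U$, counted with multiplicity. As $\chi_U$ is $A$-invariant, (a) follows from Lemma \ref{lem:U}(a).

If $\Xi(u)\neq0$, then all $u_I$ are non-zero by the product formula. Such an element $u$ is regular unipotent, and $\B$ is the only Borel subgroup of $\G$ containing it \cite[3.2, 3.3]{St}. By (DL2) we obtain $\eps(R_\bS(\theta))=\eps(1_{\tilde G})=1$, which is (b).

For $u$ as above, every $g\in G$ with $gug^{-1}\in U$ lies in $B$. Hence $\Ind_U^G\Xi$ and $\Ind_U^B\Xi$ agree on the support of $\Xi$. Frobenius reciprocity now gives
\[ \sum_{\chi\in\Irr(G)}\eps(\chi)^2=\langle(\Ind_U^G\Xi)_U,\Xi\rangle=\langle(\Ind_U^B\Xi)_U,\Xi\rangle=\sum_{\psi\in\Irr(B)}\eps(\psi)^2. \]
The same argument applies to $\tilde G$ and $\tilde B$.
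\end{proof}

\section{A bijection for $\tilde G$}\label{sec:bij}

\subsection{The set of labels}

For $c=(z;c_1,\dots,c_n)\in\bZ^*\times\kk^n$, a standard endomorphism $\delta$, $\sigma\in\HH$ and $\lambda\in\Irr(A)$ put
\[ c^\delta=\bigl(z^\delta;(c_{\delta i}^{\,q_i})_i\bigr),\qquad c^\sigma=\bigl(z^{p^e};(c_i^{\,p^e})_i\bigr),\qquad \lambda c=\bigl(\lambda_\bZ\, z;(\lambda(\omega_i)c_i)_i\bigr). \]
Here $\omega_1,\dots,\omega_n$ are the coordinate cocharacters of $\A$. They satisfy $\langle\alpha_j,\omega_i\rangle=\delta_{ij}$ and $\delta\circ\omega_i=q_i\omega_{\delta i}$. Let $\CC$ be the set of all $c$ with $c^F=c$.

For $X\in\{B,G\}$, a \emph{labeling} of $\Irr_{p'}(\tilde X)$ is a bijection onto $\CC$ with two properties. It commutes with the three operations above, where $\delta$ is required to commute with $F$. And the first coordinate of the label of $\chi$ is the character of $Z$ below $\chi$.

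\subsection{The local characters}\label{sub:local}

By \ref{sub:U} we have
\[ \tilde B/U'=Z\times\prod_{I\in\Omega}(K_I\rtimes K_I^\times). \]
The irreducible characters of the affine group $K_I\rtimes K_I^\times$ are those of $K_I^\times$ and one further character $\tau_I$, induced from any non-trivial character of $K_I$. The character $\tau_I$ is rational, has degree $|K_I|-1$, and is unchanged under multiplication by $\Irr(K_I^\times)$.

A $p'$-character of $\tilde B$ lies over a linear character of $U$, so it has $U'$ in its kernel. With $\tau_J=\prod_{I\in J}\tau_I$ we get
\[ \Irr_{p'}(\tilde B)=\Irr(\tilde B/U')=\{\theta\tau_J\mid\theta\in\Irr(\tilde T),\ J\subseteq\Omega\}. \]
The restriction of $\theta\tau_J$ to $U$ is the sum of the distinct $A$-conjugates of $\phi_J$. Hence $\eps(\theta\tau_J)=(-1)^{|J|}$, while $\eps$ vanishes on all other irreducible characters of $\tilde B$.

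\begin{proposition}\label{prop:local}
The set $\Irr_{p'}(\tilde B)$ has a labeling.
\end{proposition}

\begin{proof}
Let $s\in(\Tt^*)^F$ correspond to $\theta$. Give $\theta\tau_J$ the label $(s_\bZ;c_1,\dots,c_n)$, where $c_i=0$ if the orbit of $i$ belongs to $J$, and $c_i=s(\omega_i)$ otherwise.

To see that this is a well-defined bijection, consider one factor of $\tilde B/U'$ at a time. We have $\Irr(Z)=(\bZ^*)^F$. For $I\in\Omega$, evaluation at the $\omega_i$ with $i\in I$ identifies $\Irr(K_I^\times)$ with the solutions in $(\kk^\times)^I$ of the equations $c_i=c_{Fi}^{\,q_i(F)}$. The only other solution in $\kk^I$ is zero, and it is assigned to $\tau_I$.

Applying $\delta$, $\sigma$ or $\lambda$ to $\theta\tau_J$ replaces $(s,J)$ by $(s^\delta,\delta^{-1}J)$, $(s^{p^e},J)$ or $(\lambda s,J)$, respectively. The label thus changes as required. Finally, $\theta\tau_J$ lies over $\theta_Z$.
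\end{proof}

\subsection{The global characters}

Define $\pi:\Tt^*\to\bZ^*\times\kk^n$ by
\[ \pi(s)=\Bigl(s_\bZ;\ \sum_{y\in W\omega_1}s(y),\ \dots,\ \sum_{y\in W\omega_n}s(y)\Bigr). \]
The first assertion of the next lemma is a version of Steinberg's theorem \cite[\S6]{St}.

\begin{lemma}\label{lem:pi}
The map $\pi$ induces a bijection $\Tt^*/W\to\bZ^*\times\kk^n$. It satisfies $\pi(s^\delta)=\pi(s)^\delta$, $\pi(s^{p^e})=\pi(s)^\sigma$ and $\pi(\lambda s)=\lambda\pi(s)$.
\end{lemma}

\begin{proof}
The coordinate ring of $\Tt^*$ is the group algebra $\kk[Y]$ of $Y=Y(\Tt)$. The $W$-orbit sums $m_y$ of the dominant $y\in Y$ form a basis of $\kk[Y]^W$. Each dominant $y$ is uniquely of the form $y_0+\sum b_i\omega_i$ with $y_0\in Y(\bZ)$ and $b_i\geq0$. The product $m_{y_0}\prod m_{\omega_i}^{b_i}$ equals $m_y$ plus a combination of the finitely many $m_{y'}$ with $y'$ below $y$ in the dominance order. So these products form a basis too. In other words, $\kk[Y]^W$ is the polynomial ring over $\kk[Y(\bZ)]$ in the $m_{\omega_i}$. The $\kk$-points of this invariant ring are the $W$-orbits on $\Tt^*$, which proves the first assertion.

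The map $\delta$ sends $W\omega_i$ bijectively to $q_iW\omega_{\delta i}$, raising to a power of $p$ is additive on $\kk$, and $\lambda$ is constant on $W\omega_i$. This gives the three formulas.
\end{proof}

\begin{proposition}\label{prop:global}
The set $\Irr_{p'}(\tilde G)$ has a labeling, and $\eps(\chi)=\pm1$ for all $\chi\in\Irr_{p'}(\tilde G)$.
\end{proposition}

\begin{proof}
By (DL1) and Lemma \ref{lem:pi}, the map $\EE(s)\mapsto\pi(s)$ is a bijection from the set of series to $\CC$. By Lemma \ref{lem:eps}(b), each of these $|\CC|$ series contains a character with $\eps\neq0$. On the other hand, Lemma \ref{lem:eps}(c) and \ref{sub:local} give
\[ \sum_{\chi\in\Irr(\tilde G)}\eps(\chi)^2=|\Irr_{p'}(\tilde B)|=|\CC|. \]
So each series contains exactly one character $\chi$ with $\eps(\chi)\neq0$, and $\eps(\chi)=\pm1$. By Lemma \ref{lem:eps}(a), it is the only $p'$-character of its series $\EE(s)$. Give it the label $\pi(s)$. The required properties follow from \eqref{eq:series} and Lemma \ref{lem:pi}.
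\end{proof}

Matching characters with equal labels, we obtain the following.

\begin{corollary}\label{cor:tilde}
There is a bijection $\tilde f:\Irr_{p'}(\tilde B)\to\Irr_{p'}(\tilde G)$ which commutes with $D\times\HH$ and with multiplication by $\Irr(A)$, and which preserves the underlying character of $Z$.
\end{corollary}

Since $A$ acts trivially on both sets, $\tilde f$ commutes with $E$ as well.

\section{The McKay bijection and Galois automorphisms}\label{sec:descent}

\subsection{The $p'$-characters of $B$ and $G$}

Let $X\in\{B,G\}$. The quotient $\tilde X/X\cong A$ is abelian of order prime to $p$. By Clifford theory, restriction therefore induces a bijection from the $\Irr(A)$-orbits on $\Irr_{p'}(\tilde X)$ to the $A$-orbits on $\Irr_{p'}(X)$. By Corollary \ref{cor:tilde}, the number $N$ of these orbits is the same for $B$ and for $G$.

\begin{lemma}\label{lem:basic}
Let $\tilde\chi\in\Irr_{p'}(\tilde X)$.
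\begin{enumerate}[label=(\alph*)]
\item The restriction $\tilde\chi_X$ is multiplicity free. The stabilizer in $A$ of any of its constituents is the intersection of the kernels of those $\lambda\in\Irr(A)$ for which $\lambda\tilde\chi=\tilde\chi$.
\item Exactly one constituent $\chi$ of $\tilde\chi_X$ satisfies $\eps(\chi)\neq0$, and for it $\eps(\chi)=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tilde\chi_X=m\sum_j\chi_j$ with distinct conjugate characters $\chi_j$. Then
\[ m\sum_j\eps(\chi_j)=\eps(\tilde\chi)=\pm1. \]
So $m=1$, and $\eps(\chi_j)\neq0$ for some $j$. In particular, the Clifford correspondent of $\tilde\chi$ over $\chi_j$ is an extension of $\chi_j$ to $XA_{\chi_j}$. By Gallagher's theorem, $\lambda\tilde\chi=\tilde\chi$ holds if and only if $\lambda$ is trivial on $A_{\chi_j}$. This proves (a).

For $X=B$ and $\tilde\chi=\theta\tau_J$, the character $\tilde\chi_U$ contains $\phi_J$ once and contains no other $\phi_{J'}$. So (b) holds in this case. An irreducible character of $B$ with $\eps\neq0$ has $U'$ in its kernel, and hence has $p'$-degree. It follows that $\sum_{\psi\in\Irr(B)}\eps(\psi)^2=N$.

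By Lemma \ref{lem:eps}(c), we also have $\sum_{\chi\in\Irr(G)}\eps(\chi)^2=N$. We have seen that each of the $N$ orbits of $A$ on $\Irr_{p'}(G)$ contributes at least $1$ to this sum. So each contributes exactly $1$, which is (b) for $X=G$.
\end{proof}

We call the constituent in (b) \emph{basic}. Each $A$-orbit on $\Irr_{p'}(X)$ contains exactly one basic character. By Lemma \ref{lem:U}(b) the group $E$ fixes $\Xi$, so it permutes the basic characters.

\subsection{An equivariant bijection}

\begin{theorem}\label{thm:main}
There is an $L\times\HH$-equivariant bijection $f:\Irr_{p'}(B)\to\Irr_{p'}(G)$ which, for every $\tilde\psi\in\Irr_{p'}(\tilde B)$, sends the basic constituent of $\tilde\psi$ to that of $\tilde f(\tilde\psi)$.
\end{theorem}

\begin{proof}
Since $\tilde f$ commutes with $\Irr(A)$ and with $E$, the stated rule defines an $E$-equivariant bijection $f$ between the basic characters of $B$ and those of $G$. By Lemma \ref{lem:basic}(a), corresponding basic characters have the same stabilizer in $A$. So $f(\psi^a)=f(\psi)^a$, for $\psi$ basic and $a\in A$, extends $f$ to an $A$-equivariant bijection $\Irr_{p'}(B)\to\Irr_{p'}(G)$. As $E$ normalizes $A$, this extension is equivariant for $A\rtimes E=L\times\HH$.
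\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
As $B=\N_G(U)$, this is contained in Theorem \ref{thm:main}.
\end{proof}

\section{Extensions and Galois automorphisms}\label{sec:ext}

Let $X\in\{B,G\}$ and $\chi\in\Irr(X)$. The group $D_\chi=D\cap E_\chi$ is normal in $E_\chi$, so $E_\chi$ acts on the characters of $X\rtimes D_\chi$.

\begin{proposition}\label{prop:ext}
If $\eps(\chi)=\pm1$, then $\chi$ has an $E_\chi$-invariant extension to $X\rtimes D_\chi$.
\end{proposition}

\begin{proof}
Let $\rho$ be a representation on $V=(\Qab)^{\chi(1)}$ affording $\chi$. Let $V^+$ be the sum of the $\phi_J$-eigenspaces of $U$ with $|J|$ even, and $V^-$ the sum of those with $|J|$ odd. Then
\[ \dim V^+-\dim V^-=\eps(\chi)=\pm1. \]
For $d\in D_\chi$ there is an invertible matrix $P$ with $\rho^d=P\rho P^{-1}$, unique up to a scalar. It maps the $\phi_J^d$-eigenspace onto the $\phi_J$-eigenspace. By Lemma \ref{lem:U}(b) it stabilizes $V^+$ and $V^-$, so we may put
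\[ \Delta(P)=\det(P|_{V^+})/\det(P|_{V^-}). \]
For a scalar $c$ we have $\Delta(cP)=c^{\pm1}\Delta(P)$. Hence there is exactly one choice $P=P_d$ with $\Delta(P_d)=1$. Uniqueness gives $P_dP_{d'}=P_{dd'}$. Thus $\hat\rho(xd)=\rho(x)P_d$ is a representation of $X\rtimes D_\chi$, and it is the only extension of $\rho$ with $\Delta=1$ on $D_\chi$.

Let $\eta=(l,\sigma)\in E_\chi$. By Lemma \ref{lem:U}(b), the two spaces attached to $\rho^\eta$ are $\sigma(V^+)$ and $\sigma(V^-)$. The quotient of the determinants of $\hat\rho^\eta(d)$ on them is $\sigma(\Delta(P_{ldl^{-1}}))=1$. So $\hat\rho^\eta$ is the normalized extension of $\rho^\eta$. Since $\rho^\eta$ is similar to $\rho$, uniqueness shows that $\hat\rho^\eta$ is similar to $\hat\rho$.
\end{proof}

\section{Verification of the inductive condition}\label{sec:ind}

\subsection{Projective representations}

We recall the condition from \cite{NSV}. Let $X\lhd M$ be finite groups and $\chi\in\Irr(X)$. Consider a projective representation $\PP$ of $M_\chi$ over $\Qab$, with $\PP(g)\PP(h)=\alpha(g,h)\PP(gh)$. It is \emph{associated with} $\chi$ if $\PP_X$ affords $\chi$ and $\alpha(g,h)=1$ whenever $g$ or $h$ lies in $X$. In that case, for each $w\in(M\times\HH)_\chi$ there is a unique function $\mu_w$ on $M_\chi/X$ with $\mu_w(1)=1$ such that $\PP^w$ is similar to $\mu_w\PP$, see \cite[Lemma 1.4]{NSV}.

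Now let $G\lhd M$ and $M'\leq M$, with $M=GM'$, $G\cap M'=B$ and $\Cent_M(G)\leq M'$. Let $\chi\in\Irr(G)$ and $\psi\in\Irr(B)$ have the same stabilizer in $M'\times\HH$. We say that $(\chi,\psi)$ is \emph{compatible} for $(M,M')$ if there are projective representations $\PP$ of $M_\chi$ and $\PP'$ of $M'_\psi$, associated with $\chi$ and $\psi$, such that:
\begin{enumerate}[label=(\roman*)]
\item their factor sets take values in the roots of unity and agree on $M'_\psi\times M'_\psi$;
\item each element of $\Cent_M(G)$ acts by the same scalar in $\PP$ and in $\PP'$;
\item $\mu_w$ and $\mu'_w$ agree on $M'_\psi$ for all $w\in(M'\times\HH)_\psi$.
\end{enumerate}
This is the relation $(M_{\chi^\HH},G,\chi)_\HH\geq_c(M'_{\psi^\HH},B,\psi)_\HH$ of \cite[Definition 1.5]{NSV}.

From now on $G$ is as in Theorem \ref{thmB}, and $\Gamma$ is the stabilizer of $U$ in $\Aut(G)$. By \cite[Definition 3.1]{NSV}, we have to show that $f$ is $\Gamma\times\HH$-equivariant and that every pair $(f(\psi),\psi)$ is compatible for $(G\rtimes\Gamma,B\rtimes\Gamma)$. We first work in the groups $\hat G=G\rtimes L$ and $\hat B=B\rtimes L$.

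\begin{lemma}\label{lem:aut}
Conjugation gives an isomorphism from the subgroup $UL$ of $\hat B$ to $\Gamma$. Moreover, $\Cent_{\hat G}(G)=Z$.
\end{lemma}

\begin{proof}
Every automorphism of $G$ is a product of inner, diagonal, field and graph automorphisms \cite[Theorem 2.5.1]{GLS}, so it is induced by $\hat G$. Hence $\Gamma$ is induced by $\N_{\hat G}(U)=\hat B=Z\cdot UL$, and thus by $UL$.

Suppose that $uad$ centralizes $G$, where $u\in U$, $a\in A$ and $d\in D$. Since $ad$ normalizes the opposite Sylow subgroup $U^-$, so does $u$, and therefore $u=1$. On $U/U'=K$ the element $ad$ sends $1$ to $a$, so $a=1$. Then $d$ is trivial on $G$, hence on $K$ and on $A=K^\times$, so $d=1$. Thus $UL$ acts faithfully on $G$. As $\Cent_{\hat G}(G)\leq Z\cdot UL$, the last assertion follows.
\end{proof}

\subsection{Comparing the local and the global representation}

\begin{proposition}\label{prop:compat}
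For every $\psi\in\Irr_{p'}(B)$ the pair $(f(\psi),\psi)$ is compatible for $(\hat G,\hat B)$.
\end{proposition}

\begin{proof}
Compatibility is preserved under conjugation by $A$, so we may assume that $\psi$ and $\chi=f(\psi)$ are basic. Choose $\tilde\psi\in\Irr(\tilde B)$ over $\psi$. Then $\tilde\chi=\tilde f(\tilde\psi)$ lies over $\chi$.

By Theorem \ref{thm:main}, the characters $\psi$ and $\chi$ have the same stabilizers $A_0$, $D_0$ and $E_0$ in $A$, $D$ and $E$. Suppose that $a\eta$ fixes $\psi$, where $a\in A$ and $\eta\in E$. Then $\psi^a=\psi^{\eta^{-1}}$ is basic and lies in the $A$-orbit of $\psi$, so it equals $\psi$. Hence both characters have stabilizer $A_0E_0$ in $L\times\HH$ and stabilizer $A_0D_0$ in $L$.

For $\eta\in E_0$ the character $\tilde\psi^\eta$ lies over $\psi$, so $\tilde\psi^\eta=\lambda_\eta\tilde\psi$ for some $\lambda_\eta\in\Irr(A)$. By Corollary \ref{cor:tilde}, the same $\lambda_\eta$ satisfies $\tilde\chi^\eta=\lambda_\eta\tilde\chi$.

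Let $(X,\vartheta,\tilde\vartheta)$ be either $(B,\psi,\tilde\psi)$ or $(G,\chi,\tilde\chi)$. We construct a projective representation of $XA_0D_0$ and show that the data in (i)--(iii) are given by formulas which do not depend on this choice.

Let $\rho$ afford $\vartheta$. By Lemma \ref{lem:basic}(a), it extends to a representation $\rho_1$ of $XA_0$ affording the Clifford correspondent of $\tilde\vartheta$. Let $\rho_2$ be its extension to $XD_0$ from Proposition \ref{prop:ext}. For $\eta\in E_0$ choose a matrix $Q_\eta$ with $\rho^\eta=Q_\eta\rho Q_\eta^{-1}$. Then
\begin{equation}\label{eq:Q}
\rho_1^\eta=\lambda_\eta\,Q_\eta\rho_1Q_\eta^{-1},\qquad \rho_2^\eta=Q_\eta\rho_2Q_\eta^{-1}.
\end{equation}
Indeed, in each equation the two sides afford the same character, by the uniqueness of the Clifford correspondent and by Proposition \ref{prop:ext}, respectively. They also have the same irreducible restriction to $X$, so they are equal by Schur's lemma. Define
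\[ \PP(xd)=\rho_1(x)\rho_2(d)\qquad(x\in XA_0,\ d\in D_0). \]

(i) For $d\in D_0$ we may take $Q_d=\rho_2(d)$. Then \eqref{eq:Q} shows that $\PP$ is a projective representation with factor set
\[ \alpha(xd,x'd')=\lambda_d(x')^{-1}. \]
In particular, $\PP$ is associated with $\vartheta$, and (i) holds.

(ii) The group $Z=\Cent_{\hat G}(G)$ lies in $\tilde X_\vartheta=XA_0$. It acts in $\PP$ by the character of $Z$ below $\tilde\vartheta$, which is the same in both cases by Corollary \ref{cor:tilde}.

(iii) Every element of $(\hat B\times\HH)_\psi$ has the form $y\eta$ with $y\in BA_0$ and $\eta\in E_0$. The definition of the factor set and \eqref{eq:Q} give
\begin{align*}
\PP^y(g)&=\alpha(ygy^{-1},y)\,\alpha(y,g)^{-1}\,\PP(y)\PP(g)\PP(y)^{-1},\\
\PP^\eta(xd)&=\lambda_\eta(x)\,Q_\eta\PP(xd)Q_\eta^{-1}.
\end{align*}
So $\mu_y(g)=\alpha(ygy^{-1},y)\alpha(y,g)^{-1}$ and $\mu_\eta(xd)=\lambda_\eta(x)$. On $BA_0D_0$ these functions do not depend on $X$, and hence neither does $\mu_{y\eta}=\mu_y^\eta\,\mu_\eta$.
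\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Identify $\Gamma$ with $UL$ by Lemma \ref{lem:aut}. The group $U$ acts trivially on the characters of $B$ and of $G$, so $f$ is $\Gamma\times\HH$-equivariant by Theorem \ref{thm:main}.

Multiplication defines an epimorphism $\kappa:G\rtimes\Gamma\to\hat G$. It is the identity on $G$ and respects the conjugation action on $G$. The preimage of $\hat B$ is $B\rtimes\Gamma$, and the preimage of $Z$ is $\Cent_{G\rtimes\Gamma}(G)$. Compose the projective representations of Proposition \ref{prop:compat} with $\kappa$. Their factor sets, their scalars on the centralizer and their functions $\mu_w$ are the pullbacks of the previous ones, so (i)--(iii) still hold. Thus every pair $(f(\psi),\psi)$ is compatible for $(G\rtimes\Gamma,B\rtimes\Gamma)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} O.~Brunat, On the inductive McKay condition in the defining characteristic, \emph{Math. Z.} 263 (2009).

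\bibitem{BH} O.~Brunat and F.~Himstedt, On equivariant bijections relative to the defining characteristic, \emph{J. Algebra} 334 (2011); arXiv:0909.1067.

\bibitem{CS} M.~Cabanes and B.~Sp\"ath, The McKay conjecture on character degrees, \emph{Ann. of Math. (2)} 203 (2026), 933--1032.

\bibitem{DL} P.~Deligne and G.~Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math. (2)} 103 (1976), 103--161.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GLL} J.~A.~Green, G.~I.~Lehrer and G.~Lusztig, On the degrees of certain group characters, \emph{Quart. J. Math. Oxford} 27 (1976), 1--4.

\bibitem{Ho} R.~B.~Howlett, On the degrees of Steinberg characters of Chevalley groups, \emph{Math. Z.} 135 (1974), 125--135.

\bibitem{Is} I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

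\bibitem{Jo} B.~Johansson, On the inductive McKay--Navarro condition for finite groups of Lie type in their defining characteristic, \emph{J. Algebra} 610 (2022); arXiv:2010.14837.

\bibitem{MT} G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Univ. Press, 2011.

\bibitem{Ma} J.~Maslowski, \emph{Equivariant character bijections in groups of Lie type}, Dissertation, TU Kaiserslautern, 2010.

\bibitem{Navarro} G.~Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math. (2)} 160 (2004), 1129--1140.

\bibitem{NSV} G.~Navarro, B.~Sp\"ath and C.~Vallejo, A reduction theorem for the Galois--McKay conjecture, \emph{Trans. Amer. Math. Soc.} 373 (2020); arXiv:1906.11719.

\bibitem{Ru} L.~Ruhstorfer, The Navarro refinement of the McKay conjecture for finite groups of Lie type in defining characteristic, \emph{Algebra Number Theory} 15 (2021).

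\bibitem{RSST} L.~Ruhstorfer, A.~A.~Schaeffer Fry, B.~Sp\"ath and J.~Taylor, Towards the inductive McKay--Navarro condition for groups of Lie type, arXiv:2506.17123.

\bibitem{Sp} B.~Sp\"ath, Inductive McKay condition in defining characteristic, \emph{Bull. Lond. Math. Soc.} 44 (2012); arXiv:1009.0463.

\bibitem{St} R.~Steinberg, Regular elements of semisimple algebraic groups, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 25 (1965), 49--80.

\end{thebibliography}

\end{document}
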